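# Zooming Under a Batch Budget: Minimax Regret and the Price of Unknown Zooming Dimension in Lipschitz Bandits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Lipschitz bandits on $[0,1]^d$ when rewards are revealed in $M$ batches. We show that the minimax regret over instances of zooming dimension at most $z$ is $T^{h_M(z)}$ up to logarithmic factors, where

$$h_M(z)=\frac{z+1}{z+2-\eta_z^{M-1}},\qquad \eta_z=\frac{d+1-z}{d+2}.$$

Earlier lower bounds reach this exponent only when $z=d$. We then determine the cost of not knowing $z$. The optimal regret inflation is a power of $T$ whose exponent solves a finite-dimensional variational problem, and this exponent is positive for every $M\ge3$. It is strictly larger if the batch sizes must be fixed in advance, so data-dependent grids give a polynomial advantage. Finally, $(1+o(1))\log\log T/\log(1/\eta_z)$ batches are necessary and sufficient to recover the sequential rate. For $z=0$ this is about $d\log\log T$.

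## 1 Introduction

Sequential search is efficient because it can zoom. In a Lipschitz bandit on $[0,1]^d$, a learner that refines only the promising region has regret $\tilde O(T^{(z+1)/(z+2)})$, where $z\le d$ is the zooming dimension (Kleinberg et al., 2008; Bubeck et al., 2011). The ambient dimension does not appear in the exponent, and the learner need not know $z$.

When experiments run in parallel, feedback arrives in a few batches, and the learner can zoom only a few times. Feng et al. (2022) recover the sequential rate with about $\log\log T/\log(1/\eta_z)$ batches when $z$ is known. Feng (2026) recovers it with $O_d(\log\log T)$ batches when $z$ is unknown. The known lower bounds, however, exceed the sequential exponent by a term that decays like $(z+2)^{-M}$ or faster, and $1/(z+2)<\eta_z$ whenever $z<d$. The upper and lower bounds therefore disagree in every case where zooming is useful. This leaves a basic question:

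> *How much of the benefit of zooming survives with $M$ batches, and how much of that requires knowing $z$?*

We answer both parts. With $z$ known, the minimax exponent is $h_M(z)$, so batching brings the ambient dimension back into the rate. With $z$ unknown, there is a further polynomial loss, and we characterize its exponent for both static and data-dependent grids.

Our method comes from Jiang and Ma (2025), who studied batched contextual bandits with an unknown margin. They measure adaptation by *regret inflation*, reduce it to an optimization over exponents, and prove the lower bound with nested instances, one for each batch. Two things change in our problem. First, the data reveal lower bounds on $z$ one scale at a time, so nature's move is a sequence of dimensions and the best grid responds to it. Second, the learner chooses where to sample and can examine a few regions in great depth, which calls for a different indistinguishability argument.

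### 1.1 Related work

**Batched Lipschitz bandits.** Feng et al. (2022) is the closest earlier work. Our algorithm uses their elimination step, and for known $z$ its resolutions follow their recursion with ratio $\eta_z$. The new part of Theorem 1 is the lower bound. Choosing the next resolution from the data, so that $z$ is not needed, is due to Feng (2026). Lyu and Huang (2026) study joint memory and batch constraints, with rates governed by the ambient dimension.

**Static and adaptive grids.** Batched regret bounds go back to Perchet et al. (2016) and Gao et al. (2019). Conditioning on the first overlong batch is the device of Gao et al. They found that adaptive grids do not improve the minimax exponent for finitely many arms. The same holds for kernelized bandits (Ma et al., 2026) and for the inflation exponent in the main theorem of Jiang and Ma (2025). Proposition 1 shows that it fails for regret inflation in our setting.

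**Nested constructions.** Trees of nested balls appear in the lower bounds of Kleinberg et al. (2008). Duchi et al. (2018) use nested perturbations to bound the optimization error in batched convex optimization with equal batch sizes, where a $d\log\log$ threshold also arises.

### 1.2 Notation and paper organization

Distances are in the sup norm, and logarithms are natural unless a base is shown. The constants $c,C>0$ depend only on $d$ and on the constant $C_0$ of Assumption 2. We write $A\doteq T^x$ if, for all $M\ge2$ and $T\ge3$,

$$c\,M^{-5}2^{-M}\,T^x\le A\le C\,M(\log T)\,T^x .$$

Both prefactors are polylogarithmic when $M=O(\log\log T)$, which covers all the thresholds below.

Section 2 sets up the problem and Section 3 states the main results. Section 4 gives the algorithm, Section 5 proves the lower bounds, and Section 6 concludes. The remaining proofs are in the appendices.

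## 2 Problem setup and the regret inflation criterion

### 2.1 Model and assumptions

Pulling arm $x_t\in\mathcal X=[0,1]^d$ returns $\mu(x_t)+\xi_t$, where the $\xi_t$ are independent standard Gaussians. The gap of an arm is $\Delta(x)=\max\mu-\mu(x)$, and the regret of a policy $\pi$ is $R_T(\pi;\mu)=\mathbb E\sum_{t\le T}\Delta(x_t)$.

**Batch policies.** An $M$-batch policy has a grid $0=t_0<t_1\le\dots\le t_M=T$. At time $t_{i-1}$ it chooses $t_i$ and all the arms of batch $i$, using a random seed and the rewards of earlier batches. The grid is *static* if it is deterministic.

**Reward functions.** For $r\in\{1,\frac12,\frac14,\dots\}$, let $N_\mu(r)$ be the number of closed dyadic cubes of side $r$ that meet $\{\Delta\le16r\}$. Fix a constant $C_0\ge2^{19d}$; we have not optimized this threshold.

**Assumption 1 (Smoothness).** The function $\mu:\mathcal X\to[0,1]$ is 1-Lipschitz.

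**Assumption 2 (Zooming dimension).** For all such $r$, $N_\mu(r)\le C_0r^{-z}$.

For $z\in[0,d]$, let $\mathcal F_z$ be the class of functions satisfying both assumptions.

### 2.2 Oracle regret with known zooming dimension

**Theorem 1.** For every $z\in[0,d]$,

$$\inf_\pi\sup_{\mu\in\mathcal F_z}R_T(\pi;\mu)\doteq T^{h_M(z)},$$

where the infimum is over all $M$-batch policies. A static grid attains the upper bound.

Theorem 1 is a special case of Theorem 2 below (see Appendix A.1). As $M$ grows, $h_M(z)$ decreases to the sequential exponent $h_\infty(z)=\frac{z+1}{z+2}$.

### 2.3 The regret inflation criterion

**Definition 1.** Let $\mathcal Z\subseteq[0,d]$ be nonempty and compact, and let $h:\mathcal Z\to\mathbb R$ be continuous and nondecreasing. The regret inflation of $\pi$ is

$$\mathrm{RI}(\pi)=\sup_{z\in\mathcal Z}\ \sup_{\mu\in\mathcal F_z}\frac{R_T(\pi;\mu)}{T^{h(z)}} .$$

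Taking $h=h_M$ compares $\pi$ with an $M$-batch oracle that knows $z$, as in Jiang and Ma (2025). Taking $h=h_\infty$ compares it with a sequential learner.

## 3 Sharp characterization of the optimal regret inflation

### 3.1 The variational problems

A **profile** is a sequence $(a_i,n_i,z_i)_{i=0}^{M-1}$ with $a_0=n_0=0$, with $z_0\le\dots\le z_{M-1}$ in $\mathcal Z$, and with

$$0\le n_i-n_{i-1}\le d(a_i-a_{i-1}),\qquad n_i\le z_ia_i\qquad(1\le i<M).\tag{1}$$

Think of $T^{n_i}$ cubes of side $T^{-a_i}$ as remaining in contention after batch $i$, a count that is compatible with dimension $z_i$. Refining the cubes of stage $i-1$ to side $T^{-a_i}$ and estimating each to that accuracy takes about $T^{u_i}$ pulls, where

$$u_i=n_{i-1}+d(a_i-a_{i-1})+2a_i\quad(1\le i<M),\qquad u_M=1.\tag{2}$$

Each such pull costs about $T^{-a_{i-1}}$. This suggests the value

$$V=\max_{\text{profiles}}\ \min_{1\le i\le M}\ \{u_i-a_{i-1}-h(z_{i-1})\}.\tag{3}$$

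The maximum is attained, because the last term lets us restrict to bounded $a_{M-1}$, and hence to a compact set of profiles.

For static grids, let $v$ range over $0\le v_1\le\dots\le v_M=1$. Define

$$b_0(v,z)=0,\qquad b_i(v,z)=\frac{v_i+(d-z)\,b_{i-1}(v,z)}{d+2},\tag{4}$$

$$V^{\rm st}=\min_v\ \max_{z\in\mathcal Z}\ \max_{1\le i\le M}\{v_i-b_{i-1}(v,z)-h(z)\}.\tag{5}$$

Each $b_i$ is linear in $v$, so (5) is a convex program. For any nonnegative nondecreasing sequence $v$, induction gives

$$b_{i-1}\le b_i\le v_i/(z+2).\tag{6}$$

### 3.2 Optimal regret inflation

**Theorem 2.** For every $\mathcal Z$ and $h$ as in Definition 1,

$$\inf_{\pi}\mathrm{RI}(\pi)\doteq T^{V},\qquad\inf_{\pi\text{ with a static grid}}\mathrm{RI}(\pi)\doteq T^{V^{\rm st}} .$$

In particular, for fixed $M$, a rate function $h$ is achievable up to logarithmic factors if and only if $V\le0$.

### 3.3 Structural properties

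Write $\psi_M$ and $\psi_M^{\rm st}$ for the values (3) and (5) when $\mathcal Z=[0,d]$ and $h=h_M$.

**Proposition 1.** For all $d\ge1$ and $M\ge3$,

$$\frac{\eta_0^{M-2}}{16M(d+2)^3}\ \le\ \psi_M\ <\ \psi_M^{\rm st}\ \le\ \eta_0^M .$$

The bound $V^{\rm st}\le\eta_0^M$ also holds for the smaller benchmark $h=h_\infty$.

See Appendices A.2 and A.3 for the proof. For each fixed $M\ge3$, ignorance of $z$ thus costs a power of $T$, and fixing the grid in advance costs a further power.

### 3.4 How many batches are needed?

Let $M_z=\log\log T/\log(1/\eta_z)$.

**Corollary 1.** Fix $z\in[0,d]$ and $\varepsilon\in(0,1)$, and let $T$ be large.

1. With $\lceil M_z\rceil$ batches, the minimax regret on $\mathcal F_z$ is $O(T^{h_\infty(z)}\log T\log\log T)$. With at most $(1-\varepsilon)M_z$ batches, it is at least $T^{h_\infty(z)}\exp((\log T)^{\varepsilon/2})$.
2. With $\lceil M_0\rceil$ batches, one static-grid policy attains the upper bound of part 1 for all $z\in[0,d]$. If $3\le M\le(1-\varepsilon)M_0$, every policy has inflation at least $\exp((\log T)^{\varepsilon/2})$ relative to $h_M$.

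*Proof.* We have

$$h_M(z)-h_\infty(z)=\frac{(z+1)\eta_z^{M-1}}{(z+2)(z+2-\eta_z^{M-1})},$$

which lies between two constant multiples of $\eta_z^M$. Also $\eta_z^M\le1/\log T$ when $M\ge M_z$, and $\eta_z^M\ge(\log T)^{\varepsilon-1}$ when $M\le(1-\varepsilon)M_z$. Now apply Theorem 1 for part 1, and Theorem 2 with Proposition 1 for part 2. ∎

### 3.5 Illustrations

For $d=10$, $z=0$ and $M=5$, Theorem 1 gives the exponent $0.77$. A lower bound of the earlier form, with exponent $(1-\gamma)/(1-\gamma^M)$ and $\gamma=1/(z+2)$, gives $0.52$.

For three batches the inflation exponents are explicit (Appendix A.4):

$$\psi_3=\max_z\frac{\eta_z\,(h_3(z)-h_3(0))}{d+3+\eta_z},\qquad \psi_3^{\rm st}=\max_z\frac{(1+\eta_z)(h_3(z)-h_3(0))}{d+3+\eta_z}.\tag{7}$$

Since $\eta_z<1$, a static grid more than doubles the exponent.

## 4 The GAZE algorithm: optimal adaptation to unknown dimension

GAZE (Greedy Adaptive Zooming with Elimination) records a profile as it runs.

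### 4.1 The elimination framework

**Algorithm 1 (GAZE).** Set $a_0=n_0=0$, $z_0=\min\mathcal Z$, $r_0=1$ and $A_0=\mathcal X$. For $i=1,\dots,M-1$:

1. Choose $u_i$ by a rule from Section 4.2, and solve (2) for $a_i$. Let $r_i$ be the largest power of two not exceeding $T^{-a_i}$.
2. Run a batch of length $\ell_i=\lceil65\cdot2^dC_0T^{u_i}\log T\rceil$. Pull the center of each dyadic cube of side $r_i$ in $A_{i-1}$ exactly $\lceil16r_i^{-2}\log T\rceil$ times, and spend the other rounds anywhere in $A_{i-1}$. Stop if the horizon is reached.
3. Let $A_i$ be the union of the closed cubes whose empirical mean is within $3r_i$ of the largest one.
4. Set $n_i=\max\{n_{i-1},\ da_i+\log_T(\mathrm{vol}(A_i)/C_0)\}$. Let $z_i$ be the least $z\in\mathcal Z$ with $z\ge z_{i-1}$ and $n_i\le za_i$, or $\max\mathcal Z$ if there is none.

In batch $M$, pull any arm of $A_{M-1}$.

### 4.2 Batch lengths from the variational problems

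The **static rule** takes $u_i=v_i$, where $v$ minimizes (5). The **adaptive rule** takes

$$u_i=a_{i-1}+h(z_{i-1})+V+1/\log T.\tag{8}$$

It spends the full regret allowance of the smallest dimension that the data have not ruled out.

**Lemma 1.** Under either rule, the following hold.

(a) The first constraint in (1) is satisfied, and the pulls prescribed in step 2 number at most $\ell_i$.

(b) If $z\in\mathcal Z$ and $\mu\in\mathcal F_z$, then with probability at least $1-2T^{-7}$, every completed stage $i$ satisfies $\Delta\le6r_i$ on $A_i$, $n_i\le z_ia_i$ and $z_i\le z$.

*Proof.* (a) We use induction on $i$, and first show that $u_i\ge n_{i-1}+2a_{i-1}$. For $i=1$ this says $u_1\ge0$. Under the adaptive rule it holds because the profile with all $a_j=n_j=0$ and all $z_j=z_0$ shows that $V\ge-h(z_0)$. For $i\ge2$, both rules give $u_i\ge u_{i-1}$, and (1) and (2) at stage $i-1$ give $u_{i-1}\ge n_{i-1}+2a_{i-1}$. Hence $a_i\ge a_{i-1}$.

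Step 4 ensures that

$$\mathrm{vol}(A_{i-1})\le C_0T^{n_{i-1}-da_{i-1}},\tag{9}$$

and this is also true for $A_0$. Since $A_i\subseteq A_{i-1}$, (9) gives $n_i\le n_{i-1}+d(a_i-a_{i-1})$. Since $r_i>T^{-a_i}/2$, it also shows that step 2 tests at most $2^dC_0T^{n_{i-1}+d(a_i-a_{i-1})}$ cubes. Each is pulled at most $65\,T^{2a_i}\log T$ times, so the total is at most $\ell_i$.

(b) Given the past, an empirical mean errs by more than $r_i$ with probability at most $2T^{-8}$. At most $T$ means are computed, so we may assume that no such error occurs.

Let $x^\star$ be a maximizer of $\mu$. A cube containing $x^\star$ has empirical mean at least $\mu(x^\star)-\frac32r_i$, and every cube has empirical mean at most $\mu(x^\star)+r_i$. So $x^\star$ is never eliminated. Every point of a surviving cube then has gap at most $(\frac32+3+1+\frac12)r_i=6r_i$.

By Assumption 2, $\mathrm{vol}(A_i)\le C_0r_i^{d-z}\le C_0T^{-(d-z)a_i}$. Induction now gives $n_i\le za_i$. Thus $z$ is an admissible choice in step 4, so $z_i\le z$ and $n_i\le z_ia_i$. ∎

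### 4.3 Proof of the upper bounds in Theorem 2

Fix $z\in\mathcal Z$ and $\mu\in\mathcal F_z$. The failure event of Lemma 1 contributes at most 1 to the regret. This is harmless, since $V+h(z)\ge0$ and $V^{\rm st}+h(z)\ge0$. Outside that event, every batch $i\le M$ that is started has regret at most

$$C(\log T)\,T^{u_i-a_{i-1}},\qquad\text{where }u_M=1.\tag{10}$$

**Adaptive rule.** For $i<M$, (8) and $z_{i-1}\le z$ bound (10) by $C(\log T)T^{h(z)+V}$.

If batch $M$ is reached, the recorded sequence is a profile by Lemma 1. Its first $M-1$ terms in (3) all equal $V+1/\log T$, which exceeds $V$. By the definition of $V$, its last term must be at most $V$. Hence $1-a_{M-1}\le h(z)+V$, and the same bound holds for batch $M$.

**Static rule.** The lengths $\ell_i$ are deterministic. By (2) and $n_{i-1}\le za_{i-1}$,

$$(d+2)a_i\ge v_i+(d-z)a_{i-1}.$$

So $a_i\ge b_i(v,z)$ for all $i$, and (10) is at most $C(\log T)T^{h(z)+V^{\rm st}}$.

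Summing over the batches proves both upper bounds. ∎

## 5 Proof of the lower bounds

### 5.1 Proof overview

Fix a profile and an $M$-batch policy. The proof has three parts.

- **Hard instances (Section 5.2).** We build a random tree of cubes whose level $i$ has about $T^{n_i}$ cells of side about $T^{-a_i}$. Adding a peak inside one level-$i$ cell makes the deeper levels suboptimal, so the result has zooming dimension at most $z_i$.
- **Indistinguishability (Section 5.3).** We follow one random path down the tree. As long as the batches are short, the level-$i$ cell of the path is barely sampled in the first $i$ batches. The policy is free to learn everything about a few other paths.
- **The first long batch (Section 5.4).** This batch is chosen without knowing whether a peak lies in the current cell of the path. A peak placed there makes it expensive.

### 5.2 The hard instance construction

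Let $p_i=\lfloor\frac{n_i}d\log_2T\rfloor$ and $q_i=\lfloor(a_i-\frac{n_i}d)\log_2T\rfloor$. Both sequences are nondecreasing by (1). Set

$$m_i=2^{p_i-p_{i-1}},\qquad k_i=2^{q_i-q_{i-1}},\qquad\rho_i=2^{-i-p_i-q_i},\qquad K_i=2^{dp_i}.$$

Then $\rho_i=\rho_{i-1}/(2k_im_i)$, and

$$2^{-i}T^{-a_i}\le\rho_i\le4T^{-a_i},\qquad 2^{-d}T^{n_i}\le K_i\le T^{n_i},\qquad k_im_i\ge\tfrac14T^{a_i-a_{i-1}}.\tag{11}$$

Combining these with (2) gives, for $1\le i<M$,

$$K_{i-1}(k_im_i)^d\rho_i^{-2}\ge8^{-d}T^{u_i}/16.\tag{12}$$

**Step 1: the tree.** The level-0 cell is $\mathcal X$. For $1\le i<M$, take each level-$(i-1)$ cell $Q$ and cut the concentric cube of half its side into $k_i^d$ equal half-open cubes. Choose one of them uniformly and independently, and call it the *block* $B_Q$. Cut the block into $m_i^d$ equal half-open cubes, which are the level-$i$ cells below $Q$.

Level $i$ has $K_i$ cells of side $\rho_i$. Denote their union by $\mathcal K_i$.

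**Step 2: the base function.** Define

$$\mu_0(x)=\sum_{i=0}^{M-2}\ \sum_{Q\text{ of level }i}\Big(\frac{\rho_i}{16}-\mathrm{dist}(x,B_Q)\Big)_+,\qquad H_j=\sum_{i<j}\frac{\rho_i}{16}.$$

The summand of $Q$ vanishes outside $Q$. It is constant on $B_Q$, which contains the supports of the summands of all descendants of $Q$. So at most one summand varies near any point, and $\mu_0$ is 1-Lipschitz. Since $\rho_{i+1}\le\rho_i/2$,

$$H_j\le\mu_0\le H_j+\rho_j/8\ \text{ on }\mathcal K_j,\qquad \mu_0\le H_j\ \text{ off }\mathcal K_j.\tag{13}$$

**Step 3: local modifications.** Let $Q$ be a level-$j$ cell. The *flattened* function $\mu_Q^\flat$ equals $H_j$ on $Q$ and $\mu_0$ elsewhere.

Let $Q^+$ and $Q^-$ be two opposite corner subcubes of $Q$ of side $\rho_j/2$, with centers $c^\pm$. The *peaked* functions are

$$\mu_Q^\pm(x)=\max\{\mu_0(x),\ H_j+\rho_j/4-\|x-c^\pm\|\}.$$

They are 1-Lipschitz with values in $[0,1]$. Since $\mu_0$ is 1-Lipschitz and at least $H_j$ on $Q^\pm$, we have $\mu_Q^\pm=\mu_0$ outside $Q^\pm$. By (13), all three modifications differ from $\mu_0$ by at most $\rho_j/4$. Also by (13), under $\mu_Q^\pm$ every arm outside $Q^\pm$ has gap at least $\rho_j/8$.

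**Lemma 2.** For every tree and every level-$j$ cell $Q$, $\mu_Q^\pm\in\mathcal F_{z_j}$.

See Appendix B for the proof.

### 5.3 Proving the indistinguishability

**Lemma 3.** Suppose $\mu$ and $\mu'$ agree outside a set $Q$ and differ by at most $\delta$ on it. Let $E$ be an event determined by the seed and the rewards of the first $j$ batches. If on $E$ those batches contain at most $s$ pulls in $Q$, then

$$|\mathbb P_\mu(E)-\mathbb P_{\mu'}(E)|\le\delta\sqrt s/2.$$

*Proof.* Run the first $j$ batches, but halt before any batch that would bring the number of pulls in $Q$ above $s$. The event $E$ is a function of the halted transcript. By the chain rule, the Kullback–Leibler divergence between the two laws of this transcript is at most $s\delta^2/2$. Pinsker's inequality finishes the proof. ∎

The choice of batch $j+1$, including its length, is determined by the seed and the first $j$ batches. So $E$ may refer to that choice.

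Now draw the tree, and draw a path $Q_0\supset Q_1\supset\dots\supset Q_{M-1}$ by moving to a uniform child at each step. Run the policy on $\mu_0$, independently of the path given the tree. Let $\mathbb P$ denote the joint law. Put

$$\epsilon=\frac1{6M},\qquad c_d=\frac{8^{-d}}{32\cdot6^4},$$

and let $G_i$ be the event that the first $i$ batches contain at most $\epsilon^2/\rho_i^2$ pulls in $Q_i$. The event $G_0$ always holds.

**Lemma 4.** Let $0<L_i\le c_dM^{-4}T^{u_i}$ for $1\le i<M$, and call batch $i$ *short* if $t_i-t_{i-1}\le L_i$. With probability at least $1/2$, $G_i$ holds for every $i<M$ such that batches $1,\dots,i$ are all short.

*Proof.* Since $3\epsilon M=1/2$, it suffices to show that for each $1\le i<M$,

$$\mathbb P\big(G_{i-1}\cap\{\text{batch }i\text{ is short}\}\cap G_i^c\big)\le3\epsilon.\tag{14}$$

Let $D(Q)$ be the number of pulls in $Q$ during batch $i$.

*Step 1: few pulls reach the parent.* Let $F=\{D(Q_{i-1})\le L_i/(\epsilon K_{i-1})\}$. In a short batch, at most $\epsilon K_{i-1}$ cells of level $i-1$ exceed this threshold. Given the tree and the whole run, $Q_{i-1}$ is uniform among the $K_{i-1}$ cells. So the probability that batch $i$ is short and $F$ fails is at most $\epsilon$.

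*Step 2: flattening the parent.* On $G_{i-1}$, the earlier batches put at most $\epsilon^2/\rho_{i-1}^2\le\epsilon^2/(4\rho_i^2)$ pulls in $Q_i$. Therefore $G_{i-1}\cap F\cap G_i^c$ is contained in

$$E=G_{i-1}\cap F\cap\{D(Q_i)>\epsilon^2/(2\rho_i^2)\}.$$

Let $\mathbb P^\flat$ be the joint law when the policy is run on $\mu^\flat_{Q_{i-1}}$ instead. Fix the tree and the path, and apply Lemma 3 with $j=i-1$, $\delta=\rho_{i-1}/4$ and $s=\epsilon^2/\rho_{i-1}^2$. Averaging gives $\mathbb P(E)\le\mathbb P^\flat(E)+\epsilon/8$.

*Step 3: few pulls reach the child.* The flattened function does not depend on the block of $Q_{i-1}$ or on anything below it. So under $\mathbb P^\flat$, given $Q_{i-1}$ and the whole run, $Q_i$ is uniform among $(k_im_i)^d$ disjoint cubes. On $F$, the number of these cubes that receive more than $\epsilon^2/(2\rho_i^2)$ pulls in batch $i$ is at most

$$\frac{2\rho_i^2L_i}{\epsilon^3K_{i-1}}\le\epsilon\,(k_im_i)^d,$$

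by (12) and the choice of $c_d$. Hence $\mathbb P^\flat(E)\le\epsilon$.

Adding the three bounds gives (14). ∎

### 5.4 Lower bounding the regret of a long batch

**Lemma 5.** Let $1\le i\le M$, and suppose that $\mathbb P(G_{i-1}\cap\{t_i-t_{i-1}\ge\ell\})\ge1/(2M)$. Then some $\mu\in\mathcal F_{z_{i-1}}$ has $R_T(\pi;\mu)\ge\ell\rho_{i-1}/(80M)$.

*Proof.* Fix a tree and a path for which the conditional probability of this event is at least $1/(2M)$, and write $Q=Q_{i-1}$. Let $E^\pm$ be the part of the event on which at least half of the pulls of batch $i$ lie outside $Q^\pm$. The cubes $Q^+$ and $Q^-$ are disjoint, so $E^+\cup E^-$ is the whole event. One of the two, say $E^+$, therefore has probability at least $1/(4M)$ under $\mu_0$.

By Lemma 3, its probability under $\mu_Q^+$ is at least $1/(4M)-\epsilon/8\ge1/(5M)$. On $E^+$, at least $\ell/2$ pulls have gap at least $\rho_{i-1}/8$ under $\mu_Q^+$. Lemma 2 shows that $\mu_Q^+\in\mathcal F_{z_{i-1}}$. ∎

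### 5.5 Completing the proof of Theorem 2

**Adaptive grids.** Take a profile that attains (3), and set $L_i=c_dM^{-4}T^{\min(u_i,1)}$ for $1\le i\le M$. Since $\sum_iL_i<T$, some batch $i$ is longer than $L_i$. On the event of Lemma 4, $G_{i-1}$ holds for the first such $i$.

By the pigeonhole principle, there is a fixed index $i$ for which Lemma 5 applies with $\ell=L_i$. Together with (11), this gives

$$\mathrm{RI}(\pi)\ge c\,M^{-5}2^{-M}\,T^{\min(u_i,1)-a_{i-1}-h(z_{i-1})}.$$

If $u_i\le1$, the exponent is the $i$-th term of (3). Otherwise it is at least the last term, because $a_j$ and $h(z_j)$ are nondecreasing in $j$. In both cases it is at least $V$.

**Static grids.** Write $t_j=T^{v_j}$, fix $z\in\mathcal Z$, and define $\sigma$ by $T^\sigma=M^4/c_d$. Take

$$a_j=b_j(v+\sigma\mathbf 1,z),\qquad n_j=za_j,\qquad z_j=z.$$

By (6) this is a profile, and it has $u_j=v_j+\sigma$ for $j<M$. By linearity and (6), $a_j\le b_j(v,z)+\sigma/2$.

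With $L_j=t_j$, every batch before the last is short. Lemma 4 therefore gives $\mathbb P(G_{j-1})\ge1/2$ for all $j\le M$. Fix $i\le M$. Some batch $j\le i$ has length at least $t_i/M$, and $\rho_{j-1}\ge\rho_{i-1}$. Lemma 5 and (11) yield

$$\sup_{\mu\in\mathcal F_z}R_T(\pi;\mu)\ge\frac{t_i\rho_{i-1}}{80M^2}\ge c\,M^{-4}2^{-M}\,T^{v_i-b_{i-1}(v,z)}.$$

Dividing by $T^{h(z)}$ and maximizing over $i$ and $z$ gives $\mathrm{RI}(\pi)\ge cM^{-4}2^{-M}T^{V^{\rm st}}$. ∎

## 6 Discussion

### 6.1 Why the ambient dimension returns

A sequential learner can halve its resolution at each step, paying a factor $2^d$ that is absorbed into the constant. A batched learner must cross many scales at once. It does not know where in a surviving cube the good arms lie, so it must cover the cube's full $d$-dimensional volume. Each batch therefore closes only a fraction $(z+1)/(d+2)$ of the remaining distance to its limiting resolution exponent. Recovering the sequential rate takes the most batches when $z=0$, the case that is easiest for a sequential learner.

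### 6.2 Future directions

Our results determine exponents for fixed $d$. We have not determined the exact logarithmic factors, and the factor $2^{-M}$ in the lower bound may be an artifact of the construction. For $M\ge4$, we characterize $\psi_M$ by (3) and bound it, but do not give a closed form. It would also be interesting to extend (3) to general metric spaces and to higher-order smoothness.

## References

- S. Bubeck, R. Munos, G. Stoltz and C. Szepesvári (2011). X-armed bandits. *Journal of Machine Learning Research* 12.
- J. Duchi, F. Ruan and C. Yun (2018). Minimax bounds on stochastic batched convex optimization. *COLT*.
- Y. Feng (2026). Dimension-adaptive batched Lipschitz narrowing without knowing the zooming dimension. arXiv:2609.05214.
- Y. Feng, Z. Huang and T. Wang (2022). Lipschitz bandits with batched feedback. *NeurIPS*.
- Z. Gao, Y. Han, Z. Ren and Z. Zhou (2019). Batched multi-armed bandits problem. *NeurIPS*.
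- R. Jiang and C. Ma (2025). The adaptivity barrier in batched nonparametric bandits: sharp characterization of the price of unknown margin. arXiv:2511.03708.
- R. Kleinberg, A. Slivkins and E. Upfal (2008). Multi-armed bandits in metric spaces. *STOC*.
- Z. Lyu and Z. Huang (2026). Memory–batch tradeoffs in Lipschitz bandits. arXiv:2608.07922.
- C. Ma, K. Chen and J. Scarlett (2026). Batched kernelized bandits: refinements and extensions. arXiv:2603.12627.
- V. Perchet, P. Rigollet, S. Chassang and E. Snowberg (2016). Batched bandit problems. *Annals of Statistics* 44(2).

## Appendix A. Analysis of the variational problems

Put

$$S_z=\frac1{d+2}\sum_{k=0}^{M-2}\eta_z^k=\frac{1-\eta_z^{M-1}}{z+1},\qquad\text{so that}\qquad h_M(z)=\frac1{1+S_z}.$$

Thus $h_M\ge1/2$, and $h_M$ is strictly increasing in $z$ when $M\ge3$.

### A.1 Proof of Theorem 1

Take $\mathcal Z=\{z\}$ and $h=0$. Suppose that all terms of a profile in (3) are at least $\theta$. From $n_{i-1}\le za_{i-1}$ we get $a_i\ge\theta/(d+2)+\eta_za_{i-1}$, and hence $a_{M-1}\ge\theta S_z$. The last term gives $1-a_{M-1}\ge\theta$, so $\theta\le h_M(z)$.

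Conversely, let $a_i=h_M(z)(1-\eta_z^i)/(z+1)$ and $n_i=za_i$. This profile has all its terms equal to $h_M(z)$, so $V=h_M(z)$.

The grid $v_i=h_M(z)+a_{i-1}$ has $v_M=1$ and $b_i(v,z)=a_i$. Hence $V^{\rm st}\le h_M(z)$. Theorem 2 now gives Theorem 1. ∎

### A.2 The outer bounds in Proposition 1

**Lower bound.** Write $h=h_M$, fix $z\in[0,d]$, and put

$$\delta_z=\frac{h(z)\,(h(z)-h(0))\,\eta_z^{M-2}}{d+2}.$$

Let $z_0=0$, and for $i\ge1$ let $z_i=z$ and $n_i=za_i$, where

$$a_1=\frac{h(0)+\delta_z}{d+2},\qquad a_i=\frac{h(z)+\delta_z}{d+2}+\eta_za_{i-1}\quad(i\ge2).$$

We have $a_2\ge a_1$ because $(z+1)a_1\le h(z)+\delta_z$. Each later increment is $\eta_z$ times the previous one, so this is a profile.

Its first $M-1$ terms equal $\delta_z$. So does the last, because

$$a_{M-1}=(h(z)+\delta_z)S_z-\frac{(h(z)-h(0))\eta_z^{M-2}}{d+2}=1-h(z)-\delta_z .$$

Hence $\psi_M\ge\delta_z$. For $M\ge3$,

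$$h(z)-h(0)=h(z)h(0)(S_0-S_z)\ge\frac{z}{4(d+2)^2}.$$

Take $z=1/M$. Bernoulli's inequality gives $\eta_z^{M-2}\ge\eta_0^{M-2}/2$, and the stated bound follows.

**Upper bound.** Take $v_i=1-\eta_0^i$ for $i<M$, and let $e_i=\frac1{z+2}-b_i(v,z)$. Then $e_0\le\frac12\le\eta_0$, and

$$(d+2)e_i=\eta_0^i+(d-z)e_{i-1}\qquad(1\le i<M).$$

By induction, $e_i\le\eta_0^{i+1}$. With the benchmark $h_\infty$, the $i$-th term of (5) is $v_i-1+e_{i-1}$. This is at most $0$ for $i<M$, and at most $\eta_0^M$ for $i=M$. Since $h_M\ge h_\infty$, the same bound holds for $\psi_M^{\rm st}$. ∎

### A.3 The strict inequality in Proposition 1

Suppose that $\psi:=\psi_M\ge\psi_M^{\rm st}$. Take a minimizer $v$ of (5) and a maximizer of (3), and write $h=h_M$ and $b_i(z)=b_i(v,z)$. For all $i$ and $z$,

$$v_i\le b_{i-1}(z)+h(z)+\psi,\qquad u_i\ge a_{i-1}+h(z_{i-1})+\psi.\tag{15}$$

**Step 1: $u=v$.** By (15), $u_1\ge v_1$. Suppose that $u_j\ge v_j$ for all $j\le i$, where $i<M$. For such $j$ we have $n_{j-1}\le z_ia_{j-1}$, so

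$$(d+2)a_j\ge u_j+(d-z_i)a_{j-1}.$$

Hence $a_i\ge b_i(z_i)$, and (15) gives $u_{i+1}\ge v_{i+1}$. Both conclusions are strict if $u_i>v_i$. Since $u_M=v_M=1$, no inequality can be strict, and so $u=v$.

**Step 2: every $z_i$ is zero.** Suppose that $n_j=0$ for all $j<i$. Then $a_i=b_i(0)$ by Step 1. Applying (15) at index $i+1$ with $z=0$ gives $h(z_i)\le h(0)$. Hence $z_i=0$ and $n_i=0$, and the induction continues.

The maximizer is therefore a profile for $\mathcal Z=\{0\}$, and Appendix A.1 gives $\psi\le0$. This contradicts Appendix A.2. ∎

### A.4 Proof of (7)

Let $M=3$ and $h=h_3$, so that $1-h(z)=h(z)(1+\eta_z)/(d+2)$.

**Adaptive grids.** The first expression in (7) is $\max_z\delta_z$, which is at most $\psi_3$ by Appendix A.2. Conversely, suppose that all terms of a profile are at least $\psi$. Then

$$a_1\ge\frac{h(0)+\psi}{d+2},\qquad a_2\ge\frac{h(z_1)+\psi}{d+2}+\eta_{z_1}a_1,\qquad 1-a_2\ge h(z_1)+\psi.$$

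These rearrange to $\psi\le\delta_{z_1}$.

**Static grids.** Suppose that all terms of (5) are at most $\psi$, and put $\theta=h(0)+\psi$. The first two terms force $v_1\le\theta$ and $v_2\le\theta+v_1/(d+2)$. Hence $b_2(z)\le(1+\eta_z)\theta/(d+2)$. The third condition, $1-b_2(z)\le h(z)+\psi$, then shows that $\psi$ is at least the second expression in (7).

Conversely, let $\psi$ equal that expression, and choose $v_1$ and $v_2$ with equality above. The third condition then holds for all $z$, with equality at some $z$. This grid is feasible, because at that $z$ we have $v_2=\theta+b_1\le h(z)+\psi+b_2(z)=1$. ∎

## Appendix B. Proof of Lemma 2

Let $\mu=\mu_Q^\pm$, with $Q$ of level $j$, and write $z=z_j$.

**Step 1: the gap controls the distance to $\mathcal K_j$.** Let $x\notin\mathcal K_j$, and let $l\le j$ be the first level with $x\notin\mathcal K_l$. Let $B$ be the block of the level-$(l-1)$ cell that contains $x$. Then

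$$\mu(x)=H_{l-1}+\big(\rho_{l-1}/16-\mathrm{dist}(x,B)\big)_+,\qquad \max\mu=H_j+\rho_j/4\ge H_l+\rho_l/16 .$$

We have $\mathrm{dist}(x,B)\le\rho_{l-1}$, and every level-$l$ cell meets $\mathcal K_j$. Therefore

$$\Delta(x)\ge\min\{\rho_{l-1}/16,\ \mathrm{dist}(x,B)\}+\frac{\rho_l}{16}\ge\frac{\mathrm{dist}(x,B)+\rho_l}{16}\ge\frac{\mathrm{dist}(x,\mathcal K_j)}{16}.$$

**Step 2: covering $\mathcal K_j$.** Let $r\ge\rho_j$ be dyadic. We claim that $\mathcal K_j$ is covered by at most $(4/r)^z$ cubes of side $r$. This is clear for $j=0$.

Otherwise, choose $l\le j$ with $\rho_l\le r\le\rho_{l-1}$. By (1) and (11), $K_i\le(4/\rho_i)^z$ for all $i\le j$. The set $\mathcal K_l\supseteq\mathcal K_j$ consists of $K_{l-1}$ blocks of side $m_l\rho_l$.

- If $r\ge m_l\rho_l$, then $K_{l-1}\le(4/r)^z$ cubes suffice.
- If $r<m_l\rho_l$, then $K_l(\rho_l/r)^d\le(4/r)^z$ cubes suffice, since $z\le d$.

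**Step 3: counting.** There are three ranges of $r$.

- For $r\ge\rho_j$, Step 1 places $\{\Delta\le16r\}$ within distance $256r$ of $\mathcal K_j$. By Step 2, $N_\mu(r)\le515^d(4/r)^z$.
- For $\rho_j/128\le r<\rho_j$, we have $N_\mu(r)\le128^dN_\mu(\rho_j)$.
- For $r<\rho_j/128$, (13) shows that $\{\Delta\le16r\}$ is the ball of radius $16r$ about $c^\pm$. So $N_\mu(r)\le34^d$.

In every case, $N_\mu(r)\le(4\cdot515\cdot128)^dr^{-z}\le C_0r^{-z}$. ∎
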